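\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\jp}{\langle p\rangle}

\begin{document}
\title{A Nonlinearly Stable Asymptotically Static Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study flat universes which contain dark matter and whose scale factor tends to a constant. Kouwn et al.\ obtained such a universe from a quintom model with a negative cosmological constant and tested it against linear homogeneous perturbations. We show that their solution is exponentially unstable at every nonzero wave number. We then realize the same scale factor, and every other one whose Hubble parameter is integrable together with its derivatives, in a scalar-tensor theory with no phantom and a positive potential. For collisionless dark matter with arbitrarily small nonzero velocity dispersion, we prove that this universe is {\it nonlinearly} stable against small perturbations {\it without any symmetry}, on $\mathbb{R}^3$ and on tori. The perturbed spacetime is future complete and becomes static, and its matter becomes homogeneous at a nonzero density. The gravitational coupling tends to zero in these models. We show that it must fall at least as fast as $t^{-2}$ in any ghost-free theory of the same form.
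\end{abstract}

\section{Introduction}

Supernova observations show that the expansion of the Universe is accelerating \cite{sn}, but they do not tell us how long this will last. As long as the dark energy is unidentified, it is useful to prescribe the scale factor $a(t)$ and ask which theory produces it \cite{rec}. Applied to the future, this method asks which fates are dynamically possible. Between unbounded expansion and recollapse lies the fate in which $a(t)$ tends to a finite limit. Its stability is delicate, because matter stops diluting and the Hubble friction disappears.

Kouwn, Lee, Lee, Moon and Oh \cite{kouwn} realized this fate with cold dark matter, an ordinary scalar, a phantom and a negative cosmological constant. They found that linear homogeneous perturbations oscillate with bounded amplitude, and argued that a phantom will be needed for any scale factor of this kind. Related reconstructions appeared in \cite{liu}. More recently the scenario has been obtained from holographic dark energy under the name ``long freeze'' \cite{blitz,singh}. There, adding matter leads to recollapse except in special models \cite{blitz}.

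Static solutions are also known when the gravitational coupling varies. Maeda and Fujii \cite{maeda} showed that Brans--Dicke theory with a cosmological constant and a fluid has a ghost-free static attractor among homogeneous and isotropic solutions (see also \cite{wett}). The timelike linear dilaton background is flat in the string frame \cite{dilaton}. Its running dilaton acts as a friction, both on the scale factor \cite{tv} and on linear fluctuations \cite{hs}, and we shall use this mechanism. To our knowledge, none of these flat universes has been shown to be nonlinearly stable against inhomogeneous perturbations when it is filled with matter.

Nonlinear stability with collisionless matter is known for accelerating universes \cite{ringbook}, for the Milne model \cite{af} and for Minkowski space \cite{mink}. There are also recent theorems for decelerating universes with a scalar field or a fluid \cite{bern}. In all these cases the matter density tends to zero. Homogenization by phase mixing has been proved for free particles \cite{tvr} and for a Newtonian plasma \cite{fu}, in both cases on a prescribed expanding background.

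In this paper we call a smooth scale factor $a(t)>0$, $t\ge t_i$, {\it asymptotically static} if $H=\dot a/a$ satisfies
\begin{equation}\label{adm}
\int_{t_i}^\infty\Big|\frac{d^jH}{dt^j}\Big|\,dt<\infty\,,\qquad j=0,1,2,\dots
\end{equation}
Then $a\to a_\infty\in(0,\infty)$, and $H$ tends to zero with all its derivatives. The class contains the ansatz $a=a_\infty(1-Ae^{-B(t/t_0)^n})$ of \cite{kouwn}, and it allows both the exponential and the power-law approach found in \cite{blitz}.

In Section 2 we realize every such history in a ghost-free scalar-tensor theory, and find the slowest decay of the gravitational coupling which is compatible with the absence of ghosts. Under explicit conditions the theory can be chosen to be exactly general relativity with quintessence up to the present time. In Section 3 we first show that the quintom solution of \cite{kouwn} is unstable. We then prove our main result: with collisionless dark matter, the scalar-tensor solution is stable under the full nonlinear equations, and every nearby solution becomes static and homogeneous.

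\section{Scalar-tensor model}

We set $8\pi G_N=1$ and take the action
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\,\Big\{\frac12F(\vp)R-\frac12Z(\vp)(\nabla\vp)^2-U(\vp)\Big\}+S_m\,.
\end{equation}
Matter couples minimally to $g_{\mu\nu}$, so this is the metric measured by clocks, rods and redshifts. The gravitational coupling is proportional to $1/F$. The theory is ghost-free if
\begin{equation}\label{noghost}
F>0\,,\qquad K\equiv2FZ+3F'^2>0\,.
\end{equation}
Indeed, in terms of the metric $Fg_{\mu\nu}$ it is Einstein gravity with a scalar whose kinetic coefficient is $K/2F^2$. The field equations are
\begin{align}
FG_{\mu\nu}&=T_{\mu\nu}+Z\p_\mu\vp\p_\nu\vp+\nabla_\mu\nabla_\nu F-g_{\mu\nu}\Big(\frac12Z(\nabla\vp)^2+U+\Box F\Big),\label{ein}\\
\Box\vp&=Y\equiv K^{-1}\Big(F'T+2FU'-4F'U-\frac12K'(\nabla\vp)^2\Big),\label{sca}
\end{align}
where $T=T^\mu{}_\mu$, and the trace of (\ref{ein}) has been used to remove $R$ from (\ref{sca}).

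The dark matter consists of collisionless particles of unit mass, with distribution function $f(t,x,p)\ge0$. Here $p=(p_1,p_2,p_3)$ is the covariant spatial momentum. Let $E(g,p)=-p_0$ be the solution of $g^{\mu\nu}p_\mu p_\nu=-1$ with $p^0>0$. Then
\begin{equation}\label{vlasov}
\mathcal{L}f\equiv\p_tf+\p_pE\cdot\p_xf-\p_xE\cdot\p_pf=0\,,\qquad
T_{\mu\nu}=\int f\,\frac{p_\mu p_\nu}{p^0\sqrt{-g}}\,d^3p\,.
\end{equation}
In the metric $\bar g=-dt^2+a^2dx^2$, any function of $p$ alone is a solution. We fix a smooth, compactly supported $\bar f(|p|)\ge0$ which is not identically zero. Its density and pressure are
\begin{equation}
\rho=\frac1{a^3}\int\bar f\sqrt{1+|p|^2/a^2}\,d^3p\,,\qquad
P=\frac1{3a^5}\int\frac{\bar f\,|p|^2\,d^3p}{\sqrt{1+|p|^2/a^2}}\,.
\end{equation}
If $\bar f$ vanishes for $|p|>p_*$, then $w_m=P/\rho\le p_*^2/3a^2$, so the matter can be as cold as we wish. Dust is the limit $\bar f\propto\delta^3(p)$, and everything in this section applies to it as well.

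The background equations are
\begin{align}
3FH^2+3H\dot F&=\rho+\tfrac12Z\dot\vp^2+U\,,\nonumber\\
-2F\dot H&=\rho+P+Z\dot\vp^2+\ddot F-H\dot F\,.\label{fried}
\end{align}
Introduce the conformal time $d\tau=dt/a$, and put $b=1/(a\sqrt F)$ and $\sigma=\frac12a^4(\rho+P)$. The second equation becomes
\begin{equation}\label{bid}
\frac{K\dot\vp^2}{2F^2}=-2\dot H-\frac{\ddot F}F+H\frac{\dot F}F+\frac32\frac{\dot F^2}{F^2}-\frac{\rho+P}F
=\frac2{a^2b}\big(b_{\tau\tau}-\sigma b^3\big).
\end{equation}

Let us first see what the absence of ghosts requires. For an asymptotically static solution we have $\tau\sim t/a_\infty$ and $\sigma\to\sigma_\infty>0$. Fix $0<\sigma_1<\sigma_\infty$. At late times $b_{\tau\tau}\ge\sigma_1b^3>0$. If $b_\tau\ge0$ at one such time, then $b$ increases without bound and $b_\tau^2-\frac12\sigma_1b^4$ is nondecreasing. Then $b$ diverges at a finite $\tau$, which contradicts $F>0$. Hence $b$ decreases, and the same inequality forces $b\to0$ and $b_\tau\to0$. Now $b_\tau^2-\frac12\sigma_1b^4$ is nonincreasing with limit zero, so $(1/b)_\tau\ge\sqrt{\sigma_1/2}$. Letting $\sigma_1\to\sigma_\infty$, we conclude that {\it every ghost-free asymptotically static solution satisfies}
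\begin{equation}\label{bound}
\liminf_{t\to\infty}\frac F{t^2}\ge\frac{\rho_\infty+P_\infty}4\,.
\end{equation}

For the converse we set $\vp=t$ as in \cite{kouwn}, and reconstruct the theory in the manner of \cite{beps}. Given $a(t)$ and $F(t)$, the equations (\ref{fried}) are solved by
\begin{align}
Z&=-2F\dot H-\ddot F+H\dot F-\rho-P\,,\nonumber\\
U&=F(3H^2+\dot H)+\tfrac12\ddot F+\tfrac52H\dot F-\tfrac12(\rho-P)\,.\label{ZU}
\end{align}
Equation (\ref{sca}) follows from the Bianchi identity. We regard $F$, $Z$ and $U$ as functions of $\vp$ and extend them smoothly a little below $t_i$. By (\ref{bid}), the theory is ghost-free exactly when $b_{\tau\tau}>\sigma b^3$. For constant $a$ and $F=ct^2$ this reads $c>(\rho+P)/4$, so the bound (\ref{bound}) is sharp.

For stability we use a faster growth. We call $F$ {\it admissible} if it is smooth, (\ref{noghost}) holds for $t\ge t_i$, and
\begin{equation}\label{late}
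F=F_*e^{Qt}\quad\mbox{for all sufficiently large }t\,,
\end{equation}
with positive constants $F_*$ and $Q$. Wherever $F$ has this form,
\begin{equation}\label{z}
\frac ZF=-Q^2+z_1\,,\qquad\frac UF=\frac{Q^2}2+z_2\,,\qquad\frac K{F^2}=Q^2+2z_1\,,
\end{equation}
where
\begin{equation}\label{z12}
z_1=QH-2\dot H-\frac{\rho+P}F\,,\qquad z_2=\frac52QH+3H^2+\dot H-\frac{\rho-P}{2F}\,.
\end{equation}
The functions $H$, $\dot H$, $\rho$ and $P$ are bounded. The choice $F=e^{Q(t-t_i)}$ with $Q$ large therefore gives $K>0$ and $U>0$ at all times. Thus {\it every asymptotically static history is realized with an admissible $F$ and a positive potential.}

One would also like the gravitational coupling to be constant up to the present time $t_0$. Suppose that $H_0>0$ and
\begin{equation}\label{today}
-2\dot H>\rho+P\quad\mbox{on }[t_i,t_0]\,,\qquad\sup_{t\ge t_0}a^4(\rho+P)<4a_0^4H_0^2\,.
\end{equation}
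The first condition says that the dark energy has had $w>-1$ so far. We construct $b$ in three pieces.

Up to $t_0$ we take $b=1/a$, which satisfies $b_{\tau\tau}>\sigma b^3$ by the first condition. By the second, there is a constant $\sigma_*$ with $\sup_{t\ge t_0}\sigma<\sigma_*<2a_0^4H_0^2$. We continue $b$ as the solution of $b_{\tau\tau}=\sigma_*b^3$ with $b=1/a_0$ and $b_\tau=-H_0$ at $t_0$. The conserved quantity $b_\tau^2-\frac12\sigma_*b^4$ is positive, so this solution reaches zero at a finite time with nonzero slope. Shortly before it does, we switch to the form (\ref{late}), and fix $F_*$ and $Q$ by continuity of $b$ and $b_\tau$. At the switching time $F=(ab)^{-2}$ and $Q=-2\dot b/b-2H$. Both can be made arbitrarily large, so (\ref{z}) gives $K>0$ on the last piece.

The resulting $b$ is $C^1$ and satisfies $b_{\tau\tau}>\sigma b^3$ on each closed piece. A local mollification at the two junctions preserves this strict inequality. Since the conditions (\ref{today}) are open, the first junction may be placed slightly after $t_0$. Hence {\it under (\ref{today}) there is an admissible $F$ with $F=1$ on $[t_i,t_0]$.} For dust and increasing $a$, the second condition is
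\begin{equation}
\frac{a_\infty}{a_0}<\frac4{3\Omega_{m0}}\,,
\end{equation}
and the right-hand side is about $4.4$ for $\Omega_{m0}=0.3$.

\section{Stability of the static universe}

\paragraph{The quintom model.}
Let us begin with the model of \cite{kouwn}. It is Einstein gravity with dust and two minimally coupled fields $\phi_1,\phi_2$, both equal to $t$ on the background. Their kinetic coefficients and potentials obey
\begin{equation}
\omega_1=\sqrt{\alpha^2+\tilde\omega^2}\,,\qquad\omega_2=\tilde\omega-\omega_1\,,\qquad
\dot V_A=-\tfrac12\dot\omega_A-3H\omega_A\,,
\end{equation}
where $\tilde\omega=-2\dot H-\rho$ and $\alpha\ne0$ is a constant. We allow any history satisfying (\ref{adm}).

Consider a scalar mode of wave number $k\ne0$ in the synchronous gauge comoving with the dust, where $\Delta=\delta\rho/\rho$ is the gauge-invariant comoving density contrast. The perturbation of the expansion of the dust is $-\dot\Delta$, and $R_{00}=\frac12\rho+\sum_A(\omega_A\dot\phi_A^2-V_A)-\Lambda$. The Raychaudhuri equation and the scalar equations give
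\begin{align}
&\ddot\Delta+2H\dot\Delta=\tfrac12\rho\Delta+\sum_A\Big[2\omega_A\delta\dot\phi_A+\big(\tfrac32\dot\omega_A+3H\omega_A\big)\delta\phi_A\Big],\nonumber\\
&\delta\ddot\phi_A+\Big(3H+\frac{\dot\omega_A}{\omega_A}\Big)\delta\dot\phi_A+\Big(\frac{k^2}{a^2}-3\dot H\Big)\delta\phi_A=\dot\Delta\,.\label{quintom}
\end{align}
Every solution of (\ref{quintom}) gives a solution of all the linearized equations. Indeed, for $k\ne0$ the Hamiltonian constraint can be solved for the spatial curvature perturbation. The Raychaudhuri equation then supplies the trace of the spatial Einstein equations, and the Bianchi identities supply the momentum constraint and the traceless part.

As $t\to\infty$ we have $\omega_1+\omega_2\to-\rho_\infty$. With $q=k/a_\infty$, the characteristic equation of the limiting system is
\begin{equation}\label{char}
(\lambda^2+q^2)\Big[\lambda^4+\big(q^2+\tfrac32\rho_\infty\big)\lambda^2-\tfrac12\rho_\infty q^2\Big]=0\,.
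\end{equation}
For $q=0$ the nonzero roots satisfy $\lambda^2=-\frac32\rho_\infty$, which is the oscillation found in \cite{kouwn}. For $q>0$ there are four distinct imaginary roots and two real roots $\pm\lambda_+$, where
\begin{equation}
2\lambda_+^2=\sqrt{\big(q^2+\tfrac32\rho_\infty\big)^2+2\rho_\infty q^2}-q^2-\tfrac32\rho_\infty>0\,.
\end{equation}

We now use the following case of Levinson's theorem \cite{cl}. Suppose that $\dot M$ is integrable, that $M(\infty)$ has distinct eigenvalues, and that one of them, $\lambda_+$, has larger real part than the others. Let $\lambda_+(t)$ be the eigenvalue of $M(t)$ tending to $\lambda_+$. Then $\dot y=M(t)y$ has a solution for which $y\exp(-\int^t\lambda_+(s)ds)$ tends to an eigenvector for $\lambda_+$.

The hypotheses hold for (\ref{quintom}) by (\ref{adm}). The eigenvector has $\Delta\ne0$, because $(\lambda_+^2+q^2)\delta\phi_A=\lambda_+\Delta$. Thus {\it for every $k\ne0$ the quintom model has a mode with $t^{-1}\ln|\Delta|\to\lambda_+>0$.} At short wavelengths $\lambda_+$ approaches the Jeans rate $\sqrt{\rho_\infty/2}$.

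\paragraph{The scalar-tensor model.}
Fix an asymptotically static history, a smooth $\bar f$ as above, and an admissible $F$. Let space $\Sigma$ be $\mathbb{R}^3$ or a flat torus of any size, and shift time so that $t_i=0$. We consider smooth initial data $(g_{ij},\p_tg_{ij},\vp,\p_t\vp,f)$, with unit lapse and zero shift, which satisfy the constraints. We assume that $f\ge0$ vanishes for $|p|>\Pi_0$, where $\Pi_0$ is any fixed number. The distance from the background data is
\begin{equation}
\epsilon=\|(\delta g_{ij},\delta\vp)\|_{H^6(\Sigma)}+\|(\delta\p_tg_{ij},\delta\p_t\vp)\|_{H^5(\Sigma)}+\|\delta f\|_{H^5(\Sigma\times\mathbb{R}^3)}\,,
\end{equation}
where $H^j$ denotes the Sobolev space.

Such data are plentiful. One may perturb the first four fields by arbitrary small smooth functions of compact support, and put $f=\bar f\,[1+c_0(x)+c_i(x)p_i]$. The four constraints then form a linear algebraic system for $c_0,c_i$, which is invertible near the background.

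Our main result is the following.

\medskip
{\it There are constants $\epsilon_0,C>0$ such that, for $\epsilon\le\epsilon_0$, the solution of (\ref{ein})--(\ref{vlasov}) has these properties in suitable coordinates.
\begin{enumerate}
\item[(i)] It exists on $[0,\infty)\times\Sigma$ and is future causally geodesically complete. The fields $g_{\mu\nu}$, $\vp$, $f$ and $T_{\mu\nu}$ stay uniformly within $C\epsilon$ of the background.
\item[(ii)] The metric converges uniformly to a constant Lorentzian metric $g^\infty$, and its first and second derivatives tend uniformly to zero. On $\mathbb{R}^3$, $|g-\bar g|\le C\epsilon(1+t)^{-3/4}$. On a torus, $\p_xg$ decays exponentially.
\item[(iii)] $T_{\mu\nu}$ converges uniformly to a constant tensor with positive energy density. On $\mathbb{R}^3$ this is the limit of the background tensor.
\end{enumerate}}

The proof reduces the field equations to damped wave equations. Free streaming makes the derivatives of $f$ grow, but we show that they grow more slowly than $F$, which divides every matter source.

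\paragraph{Perturbation equations.}
Put $\psi=\ln F(\vp)$. Using (\ref{sca}), the trace-reversed form of (\ref{ein}) is $R_{\mu\nu}-\nabla_\mu\nabla_\nu\psi=M_{\mu\nu}$, where
\begin{equation}
FM_{\mu\nu}=T_{\mu\nu}+\Big(Z+\frac{F'^2}F\Big)\p_\mu\vp\p_\nu\vp+\frac12g_{\mu\nu}\Big(2U+F'Y+F''(\nabla\vp)^2-T\Big).
\end{equation}
Let $\Gamma^\alpha=g^{\mu\nu}\Gamma^\alpha_{\mu\nu}$, regarded as a vector field in the given coordinates. Then
\begin{equation}
R_{\mu\nu}=-\tfrac12g^{\alpha\beta}\p_\alpha\p_\beta g_{\mu\nu}+\nabla_{(\mu}\Gamma_{\nu)}+N_{\mu\nu}\,,
\end{equation}
where $N_{\mu\nu}$ is a quadratic form in $\p g$ whose coefficients are smooth in $g$. As in \cite{ring08}, we choose a gauge source which produces damping. Our gauge condition is
\begin{equation}\label{gauge}
\Xi^\alpha\equiv\Gamma^\alpha-\nabla^\alpha\psi-\zeta(t)\delta^\alpha_0=0\,,\qquad\zeta(t)=3H(t)+\frac{F'(t)}{F(t)}\,,
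\end{equation}
and the background satisfies it. We solve the reduced equations $R_{\mu\nu}-\nabla_\mu\nabla_\nu\psi-\nabla_{(\mu}\Xi_{\nu)}=M_{\mu\nu}$ and $\Box\vp+\Xi^\alpha\p_\alpha\vp=Y$. Written out, they are
\begin{align}
-g^{\alpha\beta}\p_\alpha\p_\beta g_{\mu\nu}+\zeta\p_tg_{\mu\nu}&=2M_{\mu\nu}-2N_{\mu\nu}-2\dot\zeta\,g_{0(\mu}\delta^0_{\nu)}\,,\nonumber\\
-g^{\alpha\beta}\p_\alpha\p_\beta\vp+\zeta\p_t\vp&=-Y-\psi'(\nabla\vp)^2\,.\label{red}
\end{align}

These equations propagate the gauge condition. Let $\mathcal{G}_{\mu\nu}$ be the left side of (\ref{ein}) minus the right side. The Vlasov equation conserves $T_{\mu\nu}$, and so the Bianchi identity gives
\begin{equation}\label{bianchi}
2F\,\nabla^\mu\mathcal{G}_{\mu\nu}=\big[F'\mathcal{G}^\mu{}_\mu-K(\Box\vp-Y)\big]\p_\nu\vp\,.
\end{equation}
For a solution of (\ref{red}), $\mathcal{G}_{\mu\nu}$ equals $F(\nabla_{(\mu}\Xi_{\nu)}-\frac12g_{\mu\nu}\nabla\cdot\Xi)$ plus terms proportional to $\Xi$. Hence (\ref{bianchi}) is a linear homogeneous wave equation for $\Xi$. We choose the initial $\p_tg_{0\mu}$ so that $\Xi=0$. The constraints then give $\p_t\Xi=0$ initially, and $\Xi$ vanishes identically.

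At late times (\ref{z}) applies, $\zeta=Q+3H$, and substitution gives
\begin{align}
W&\equiv Y+Q(\nabla\vp)^2+Q=\frac{QT/F+2Q(z_1-z_2)+2z_2'-z_1'(\nabla\vp)^2}{Q^2+2z_1}\,,\nonumber\\
M_{\mu\nu}&=\frac{T_{\mu\nu}}F+z_1\p_\mu\vp\p_\nu\vp+\Big(z_2+\frac{QW}2-\frac T{2F}\Big)g_{\mu\nu}\,,\label{cancel}
\end{align}
with $z_1,z_2$ evaluated at $\vp$. The right side of the scalar equation in (\ref{red}) is $Q-W$. The essential point is that every term of (\ref{cancel}) contains either $1/F$ or one of $z_1,z_2,z_1',z_2'$.

Let $u=(g_{\mu\nu}-\bar g_{\mu\nu},\,\vp-t)$, $\p=(\p_t,\p_x)$ and $\jp=\sqrt{1+|p|^2}$. Subtracting the background equations, we obtain the exact system
\begin{align}
-g^{\alpha\beta}\p_\alpha\p_\beta u+Q\p_tu&=\mathcal{S}\equiv\mathcal{N}(g)(\p u,\p u)+\mathcal{A}(t,u,\p u)+\cB\,,\label{wave}\\
\mathcal{L}\,\delta f&=\p_xE\cdot\p_p\bar f\,,\qquad\cB=\int\Theta(t,u,p)\,\delta f\,d^3p\,.\label{df}
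\end{align}
For small $u$ and $\p u$ its terms have three properties.
\begin{enumerate}
\item[(a)] $\mathcal{N}$ is a quadratic form whose coefficients are smooth in $g$.
\item[(b)] $\mathcal{A}(t,0,0)=0$, and the derivatives of $\mathcal{A}$ in $(u,\p u)$ up to order six are bounded by a function $\mu(t)\ge|H|$ which is bounded, integrable and tends to zero.
\item[(c)] $\Theta$ and its $u$-derivatives up to order six are bounded by $Ce^{-Qt}\jp$.
\end{enumerate}
On a finite time interval these follow from smoothness. At late times, $\mathcal{A}$ collects the terms containing $\zeta-Q$, $\dot\zeta$, a derivative of $\bar g$, the functions $z_1,z_2,z_1',z_2'$, or the contribution of $\bar f$ to $T_{\mu\nu}/F$. Their derivatives are bounded by multiples of $e^{-Qt}$ and of finitely many of the functions
\[
\sup_{|s-t|\le1}|H^{(j)}(s)|\le\int_{t-1}^{t+1}\big(|H^{(j)}|+|H^{(j+1)}|\big)\,ds\,,
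\]
so (b) follows from (\ref{adm}). Property (c) follows from (\ref{vlasov}) and (\ref{cancel}).

The system (\ref{wave}), (\ref{df}) is a quasilinear wave system coupled to a Vlasov equation, and the usual local existence argument applies \cite{cb,ringbook}. The solution is unique. It continues as long as $(u,\p_tu)$ stays small in $H^6\times H^5$, $\delta f$ stays bounded in $H^5$, and the momentum support stays bounded. We work on a time interval on which
\begin{equation}\label{boot}
X(t)\equiv\sup_{s\le t}\big(\|u(s)\|_{H^6}+\|\p_tu(s)\|_{H^5}\big)\le\nu^2\,,
\end{equation}
where $\nu$ is a small fixed number. Initially $X(0)\le C\epsilon$. Below, $\|\cdot\|$ is the $L^2$ norm. The positive constants $C$ and $c$ depend on the background, $\Sigma$ and $\Pi_0$, but not on $\nu$, $\epsilon$ or the time interval.

\paragraph{Estimate for the matter.}
In terms of the lapse $N$, the shift $N^i$ and the inverse spatial metric $h^{ij}$, we have $E=N\sqrt{1+h^{ij}p_ip_j}-N^ip_i$. Hence $\p_p^JE$ and its derivatives with respect to $g$ are $O(\jp^{1-|J|})$. In particular, along a particle trajectory,
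\begin{equation}\label{pdot}
|dp/dt|\le C\|\p_xu\|_\infty\jp\,,
\end{equation}
so $\jp\le\Pi(t)\equiv Ce^{C\nu^2t}$ on the support of $\delta f$. Define
\begin{equation}
\mathcal{F}^2=\sum_{|I|+|J|\le5}\nu^{2|J|}\big\|\jp^{|J|}\p_x^I\p_p^J\delta f\big\|^2_{L^2(\Sigma\times\mathbb{R}^3)}\,.
\end{equation}
The flow of $\mathcal{L}$ preserves phase-space volume. Therefore $\dot{\mathcal{F}}$ is bounded by the $L^2$ norms of the terms which arise when $\nu^{|J|}\jp^{|J|}\p_x^I\p_p^J$ is commuted through (\ref{df}).

The source contributes at most $CX$, because $\bar f$ is smooth and compactly supported. The action of $\mathcal{L}$ on the weight contributes at most $C\nu^2\mathcal{F}$. The remaining terms are $\nu^{|J|}\jp^{|J|}$ times
\begin{equation}\label{comm}
\p_x^{I'}\p_p^{J'}\p_pE\cdot\p_x\p_x^{I-I'}\p_p^{J-J'}\delta f\quad\mbox{or}\quad
\p_x^{I'}\p_p^{J'}\p_xE\cdot\p_p\p_x^{I-I'}\p_p^{J-J'}\delta f\,,
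\end{equation}
with $(I',J')\ne0$. In each of them the total power of $\jp$ equals the number of $p$-derivatives on $\delta f$, as the norm requires.

A term of the first type with $I'=0$ has a coefficient of order one, but fewer than $|J|$ momentum derivatives on $\delta f$. It contributes at most $C\nu\mathcal{F}$.

In every other term $E$ is differentiated in $x$. At fixed $p$, and apart from its power of $\jp$, the coefficient then has norm at most $C\nu^2$ in $H^{5-|I'|}(\Sigma)$. The factor containing $\delta f$ can take $|I'|+|J'|-1$ further $x$-derivatives without exceeding order five. These two Sobolev indices are nonnegative and their sum is at least $4>3/2$, so the product is bounded in $L^2(\Sigma)$ by the product of the norms. At most $|J|+1$ momentum derivatives occur, which costs a factor $\nu^{-1}$. After integration over $p$, such a term also contributes at most $C\nu\mathcal{F}$.

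Thus $\dot{\mathcal{F}}\le C\nu\mathcal{F}+CX$, and
\begin{equation}\label{Fest}
\mathcal{F}(t)\le C(1+t)e^{C\nu t}\big(\epsilon+X(t)\big)\,.
\end{equation}
By (c) and the Cauchy--Schwarz inequality in $p$, we obtain for small $\nu$
\begin{equation}\label{Best}
\|\cB\|_{H^5}\le Ce^{-Qt}\,\Pi^{5/2}\mathcal{F}\le Ce^{-Qt/2}(\epsilon+X)\,.
\end{equation}

\paragraph{Estimate for the metric and the scalar field.}
We use the energy method for damped quasilinear waves \cite{mats}. Put $\ell=-g^{00}$ and $L=\|\p u\|_\infty+\|\p_x\p u\|_\infty$. We divide (\ref{wave}) by $\ell$, apply $\p_x^I$ with $j=|I|\le5$, and multiply by $\ell$ again. Then $y=\p_x^Iu$ satisfies $-g^{\alpha\beta}\p_\alpha\p_\beta y+Q\dot y=\mathcal{S}_I$, where
\begin{equation}
\frac{\mathcal{S}_I}\ell=\p_x^I\frac{\mathcal{S}}\ell+\Big[\p_x^I,\frac{2g^{0i}}\ell\Big]\p_i\p_tu+\Big[\p_x^I,\frac{g^{ik}}\ell\Big]\p_i\p_ku-\Big[\p_x^I,\frac Q\ell\Big]\p_tu\,.
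\end{equation}
For $j\ge1$ we have the Moser inequalities \cite{majda}
\begin{align*}
\|\p_x^jG(h)\|&\le C(\|h\|_\infty)\,\|G\|_{C^j}\|\p_x^jh\|\,,\\
\|\p_x^j(h_1h_2)\|&\le C\big(\|h_1\|_\infty\|\p_x^jh_2\|+\|h_2\|_\infty\|\p_x^jh_1\|\big)\,,\\
\|[\p_x^I,h_1]h_2\|&\le C\big(\|\p_xh_1\|_\infty\|\p_x^{j-1}h_2\|+\|h_2\|_\infty\|\p_x^jh_1\|\big)\,.
\end{align*}
For $j=1$ the commutator is $h_2\p_xh_1$, and only the last term is needed. With (a) and (b) these give
\begin{align}
\|\mathcal{S}_I\|\le{}&C\mu\big(\|\p_x^ju\|+\|\p_x^j\p u\|\big)+C\|\cB\|_{H^5}\nonumber\\
&+CL\big(\|\p_x^j\p u\|+\mathbf{1}_{j\ge1}\|\p_x^ju\|+\mathbf{1}_{j\ge2}\|\p_x^{j-1}\p_tu\|\big)\,.\label{SI}
\end{align}

Define the energy
\begin{equation}
e[y]=\int_\Sigma\Big(\frac\ell2\dot y^2+\frac12g^{ik}\p_iy\,\p_ky+\frac{Q\ell}4y\dot y+\frac{Q^2}8y^2\Big)d^3x\,.
\end{equation}
Since $\ell$ is close to $1$ and $a$ is bounded above and below, $e[y]$ is equivalent to $\|y\|^2+\|\p y\|^2$. Multiplying the equation for $y$ by $\dot y+Qy/4$ and integrating by parts, we find
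\begin{align}
\dot e+\frac Q4\int_\Sigma\Big((4-\ell)\dot y^2+2g^{0i}\dot y\,\p_iy&+g^{ik}\p_iy\,\p_ky\Big)d^3x\nonumber\\
&\le C\big(\|\p g\|_\infty\|\p y\|+\|\mathcal{S}_I\|\big)e^{1/2}\,.\label{edot}
\end{align}
The integral is at least $c\|\p y\|^2$, and $\|\p g\|_\infty\le C(\mu+L)$. For $r=0,1,2$ let
\begin{equation}
\cE_r=\sum_{r\le|I|\le5}e[\p_x^Iu]\,,\qquad\cD_r=\sum_{r\le|I|\le5}\|\p\p_x^Iu\|^2\,.
\end{equation}
Then $\cD_r\le C\cE_r$, $\cE_1\le C\cD_0$, $\cE_2\le C\cD_1$ and $L\le C\cD_0^{1/2}$. Summing (\ref{edot}) and using (\ref{SI}), we obtain
\begin{equation}\label{master}
\dot\cE_r+c\,\cD_r\le C\mu\,\cE_r+C\big(L\mathcal{R}_r+\|\cB\|_{H^5}\big)\cE_r^{1/2}\,,
\end{equation}
where $\mathcal{R}_0=\cD_0^{1/2}$, $\mathcal{R}_1=\cE_1^{1/2}$ and $\mathcal{R}_2=\cD_1^{1/2}$.

For $r=0$ the term containing $L$ is at most $C\nu^2\cD_0$, and is absorbed on the left. With (\ref{Best}) this gives
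\[
X(t)^2+\int_0^t\cD_0\,ds\le C\epsilon^2+C\int_0^t\big(\mu+e^{-Qs/2}\big)X^2\,ds\,.
\]
The kernel is integrable, so Gronwall's inequality yields
\begin{equation}\label{global}
X(t)^2+\int_0^t\cD_0\,ds\le C\epsilon^2\,,\qquad\|\cB\|_{H^5}\le C\epsilon\,e^{-Qt/2}\,.
\end{equation}
For $\epsilon$ small compared with $\nu^2$ this improves (\ref{boot}). Together with (\ref{pdot}) and (\ref{Fest}), it shows that the solution exists for all $t\ge0$.

\paragraph{Late-time behavior of the metric.}
We next show that
\begin{equation}\label{Lint}
L\to0\,,\qquad\int_0^\infty L\,dt\le C\epsilon\,.
\end{equation}

On $\mathbb{R}^3$, the inequality $\|h\|_\infty^2\le C\|\p_xh\|\,\|\p_x^2h\|$ gives $L\le C(\cD_1\cD_2)^{1/4}\le C\cD_1^{1/2}$. Consequently $CL\cE_1\le\frac c2\cD_1+C\cD_0\cE_1$, and $L\mathcal{R}_2\le C\cD_1$. With $\theta=1+t$, (\ref{master}) implies
\begin{align*}
\frac d{dt}(\theta\cE_1)+\frac c2\theta\cD_1&\le C\cD_0+C(\mu+\cD_0)\,\theta\cE_1+C\epsilon^2\theta e^{-Qt/2}\,,\\
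\frac d{dt}(\theta^2\cE_2)+c\,\theta^2\cD_2&\le C\theta\cD_1+C(\mu+\theta\cD_1)\,\theta^2\cE_2+C\epsilon^2\theta^2e^{-Qt/2}\,.
\end{align*}
In the second line we used $\theta\cE_2^{1/2}\le1+\theta^2\cE_2$. Applying Gronwall's inequality to the two lines in turn gives
\begin{equation}
\theta^r\cE_r+\int_0^\infty\theta^r\cD_r\,dt\le C\epsilon^2\,,\qquad r=1,2\,.
\end{equation}
Therefore $\|u\|_\infty\le C(\cE_1\cE_2)^{1/4}\le C\epsilon\,\theta^{-3/4}$ and $L\le C\cE_1^{1/2}\to0$. Moreover $L\le C\theta^{-3/4}(\theta\cD_1)^{1/4}(\theta^2\cD_2)^{1/4}$, and H\"older's inequality gives (\ref{Lint}).

On a torus, the Poincar\'e inequality gives $\cE_1\le C\cD_1$. Since $L\le C\epsilon$ and $\mu$ is integrable, (\ref{master}) with $r=1$ yields
\begin{equation}\label{expdecay}
\|\p_xu\|_\infty+\|\p_x\p u\|_\infty\le C\cE_1^{1/2}\le C\epsilon\,e^{-\gamma t}\,,
\end{equation}
with $0<\gamma\le Q/4$ independent of $\nu$ and $\epsilon$. At each fixed $x$, (\ref{wave}) now reads
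\[
\p_t(\p_tu)+(Q/\ell)\,\p_tu=O(\epsilon|\p_tu|)+O\big(\epsilon\mu+\epsilon e^{-\gamma t}\big)\,.
\]
Hence $|\p_tu|\le C\epsilon\big[e^{-Qt/2}+\int_0^te^{-Q(t-s)/2}(\mu+e^{-\gamma s})\,ds\big]$, and (\ref{Lint}) follows. Thus $u$ converges uniformly, and by (\ref{expdecay}) its limit is constant.

In both cases (\ref{wave}) shows that $\p_t^2u\to0$ uniformly, which completes the proof of (ii). By (\ref{pdot}) and (\ref{Lint}), the momentum stays bounded along every timelike geodesic. The same holds for null geodesics, with $|p|$ in place of $\jp$. Then $p^0$, the derivative of $t$ with respect to the affine parameter, is bounded, and the geodesic is future complete. The momentum support of $f$ is bounded uniformly in time, and integrating (\ref{df}) along trajectories gives $|\delta f|\le C\epsilon$. This proves (i). In particular the density contrast stays of order $\epsilon$ forever.

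\paragraph{Late-time behavior of the matter.}
We know that $g\to g^\infty$ and that $f$ is bounded, with momenta in a fixed ball. To prove (iii), it suffices to show that $\int m(p)f(t,x,p)\,d^3p$ converges uniformly to a constant for every smooth $m$.

Let $v(p)=\p_pE(g^\infty,p)$. The Hessian $\p_p^2E$ is positive definite, so $v$ is a diffeomorphism onto its image. Fix a time $s$. For $t>s$, let $(x',p')$ be the position and momentum at time $s$ of the trajectory through $(t,x,p)$. Then $f(t,x,p)=f(s,x',p')$.

On $\mathbb{R}^3$, (\ref{pdot}), (\ref{Lint}) and (ii) give positive numbers $\eta_s$, tending to zero as $s\to\infty$, such that
\[
|p'-p|\le\eta_s\,,\qquad|x'-x+(t-s)v(p)|\le(t-s)\eta_s\,.
\]
Hence $|\delta f(t,x,p)|\le|\delta f(s,x',p')|+C\eta_s$. Since $\delta f(s)\in H^5(\mathbb{R}^6)$, there is a radius $R_s$ such that $|\delta f(s,x',p')|\le\eta_s$ for $|x'|>R_s$. The momenta $p$ for which $|x'|\le R_s$ have $v(p)$ in a ball of radius $\eta_s+R_s/(t-s)$. Therefore
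\[
\int|\delta f(t,x,p)|\,d^3p\le C\eta_s+C\Big(\eta_s+\frac{R_s}{t-s}\Big)^3\,.
\]
Letting $t\to\infty$ and then $s\to\infty$ proves (iii) on $\mathbb{R}^3$.

On a torus, let $\hat g(t)$ be the spatial average of $g$, and put $\xi(t,p)=\int_s^t\p_pE(\hat g(t'),p)\,dt'$. By (\ref{expdecay}), at an intermediate time $t'$ the momentum differs from $p$, and $g$ differs from $\hat g$, by $O(e^{-\gamma t'})$. Thus $|p'-p|+|x'-x+\xi|\le Ce^{-\gamma s}$. By (\ref{Fest}) and the Sobolev embedding in six dimensions, $\|f(s)\|_{C^1}=O(e^{\gamma s/2})$ if $\nu$ was chosen small enough. It follows that
\begin{equation}
f(t,x,p)=f\big(s,x-\xi(t,p),p\big)+O(e^{-\gamma s/2})\,,
\end{equation}
uniformly for $t>s$.

Now approximate $f(s,\cdot,p)$ uniformly by its Fej\'er sums in $x$. A Fourier mode $k\ne0$ contributes a multiple of $\int m(p)f_k(s,p)e^{-ik\cdot\xi(t,p)}d^3p$. We have $\xi/t\to v$ in $C^2$ on bounded sets, and $\p_p(k\cdot v)\ne0$. One integration by parts shows that the integral is $O(1/t)$. If $m_s$ denotes the spatial average of $\int mf\,d^3p$ at time $s$, we obtain
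\[
\limsup_{t\to\infty}\,\sup_x\Big|\int mf\,d^3p-m_s\Big|=O(e^{-\gamma s/2})\,.
\]
Hence $m_s$ converges, and $\int mf\,d^3p$ converges uniformly to the same limit. The limiting energy density is positive because the particle number is conserved. This completes the proof of (i)--(iii).

\paragraph{Pressureless matter.}
Finally, let us take exact dust, as in \cite{kouwn}. For homogeneous perturbations, which may be anisotropic, $f=n\,\delta^3(p)$ with constant $n$. Then (\ref{Best}) holds trivially, and the argument on the torus applies unchanged. So the dust solution is nonlinearly stable against homogeneous perturbations, and each perturbed metric converges to a static one.

For linear inhomogeneous perturbations, the covariant velocity $p_i$ of the dust and its coordinate number density $n$ obey
\begin{equation}\label{dust}
\p_tp_i=\tfrac12\p_i\delta g_{00}\,,\qquad\p_t\delta n=-\bar n\,a^{-2}\p_i(p_i-\delta g_{0i})\,.
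\end{equation}
For a mode with $k\ne0$ and initial size $\epsilon$, this gives $|p_i|+|\delta n|\le C(1+t)^2(\epsilon+X)$, so (\ref{Best}) holds again. The mode is periodic and has zero mean. By the linearized form of (\ref{global}) and (\ref{expdecay}), the metric and scalar perturbations decay exponentially. Then (\ref{dust}) shows that $p_i$ converges and $\delta n=O(t)$. This is the drift of freely moving dust, which is present even without gravity. The exponentially growing mode of the quintom model is absent.

\section{Conclusion}

We have shown that every expansion history satisfying (\ref{adm}), including that of \cite{kouwn}, occurs in a ghost-free scalar-tensor theory, and that it is nonlinearly stable there when the dark matter is collisionless. No symmetry is assumed, and on $\mathbb{R}^3$ there is no restriction on the wavelength. The running of $F$ supplies the friction which the expansion no longer provides, and it also shuts off the Jeans instability. Free streaming then erases the remaining inhomogeneity, while the mean density stays positive. The quintom realization of the same histories has a growing mode at every nonzero wave number.

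The price is that gravity becomes weak in the future. Equivalently, in Planck units the Universe keeps expanding while particle masses decrease. By (\ref{bound}), no ghost-free theory of the form (\ref{action}) can avoid this.

The result has some limits. The theory is reconstructed from the history, and we have not fitted it to data. The threshold $\epsilon_0$ depends on the velocity dispersion, and for exact dust, where shell crossing is expected, our inhomogeneous result is only linear. Our stable models also have $F$ growing exponentially, whereas (\ref{bound}) requires only quadratic growth. Whether nonlinear stability with matter persists down to that rate is left open.

\begin{thebibliography}{99}
\bibitem{sn} A.~G.~Riess et al., Astron.\ J.\ {\bf 116}, 1009 (1998); S.~Perlmutter et al., Astrophys.\ J.\ {\bf 517}, 565 (1999).
\bibitem{rec} G.~F.~R.~Ellis and M.~S.~Madsen, Class.\ Quant.\ Grav.\ {\bf 8}, 667 (1991); S.~Capozziello, S.~Nojiri and S.~D.~Odintsov, Phys.\ Lett.\ B {\bf 632}, 597 (2006).
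\bibitem{kouwn} S.~Kouwn, J.~Lee, T.~H.~Lee, T.~Moon and P.~Oh, Phys.\ Rev.\ D {\bf 85}, 063519 (2012), arXiv:1103.2416.
\bibitem{liu} J.~Liu and Y.-S.~Piao, Eur.\ Phys.\ J.\ C {\bf 73}, 2460 (2013); R.~A.~El-Nabulsi, Z.\ Naturforsch.\ A {\bf 70}, 101 (2015).
\bibitem{blitz} S.~Blitz, R.~J.~Scherrer and O.~Trivedi, arXiv:2409.11420.
\bibitem{singh} S.~K.~Singh, arXiv:2601.07007.
\bibitem{maeda} K.~Maeda and Y.~Fujii, arXiv:0902.1221.
\bibitem{wett} C.~Wetterich, Phys.\ Dark Univ.\ {\bf 2}, 184 (2013).
\bibitem{dilaton} R.~C.~Myers, Phys.\ Lett.\ B {\bf 199}, 371 (1987); I.~Antoniadis, C.~Bachas, J.~Ellis and D.~V.~Nanopoulos, Phys.\ Lett.\ B {\bf 211}, 393 (1988).
\bibitem{tv} A.~A.~Tseytlin and C.~Vafa, Nucl.\ Phys.\ B {\bf 372}, 443 (1992).
\bibitem{hs} S.~Hellerman and I.~Swanson, arXiv:hep-th/0611317; O.~Aharony and E.~Silverstein, arXiv:hep-th/0612031.
\bibitem{ringbook} H.~Ringstr\"om, {\it On the Topology and Future Stability of the Universe} (Oxford University Press, 2013).
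\bibitem{af} L.~Andersson and D.~Fajman, Commun.\ Math.\ Phys.\ {\bf 378}, 261 (2020).
\bibitem{mink} H.~Lindblad and M.~Taylor, arXiv:1707.06079; D.~Fajman, J.~Joudioux and J.~Smulevici, arXiv:1707.06141.
\bibitem{bern} L.~Bernhardt, arXiv:2508.15303; L.~Bernhardt, D.~Fajman and Z.~Wyatt, arXiv:2607.09326.
\bibitem{tvr} M.~Taylor and R.~Velozo Ruiz, {\it Phase mixing and the Vlasov equation in cosmology}, preprint (2025).
\bibitem{fu} D.~Fajman and L.~Urban, arXiv:2604.14911.
\bibitem{beps} B.~Boisseau, G.~Esposito-Far\`ese, D.~Polarski and A.~A.~Starobinsky, Phys.\ Rev.\ Lett.\ {\bf 85}, 2236 (2000).
\bibitem{cl} E.~A.~Coddington and N.~Levinson, {\it Theory of Ordinary Differential Equations} (McGraw-Hill, 1955), Chapter 3, Theorem 8.1.
\bibitem{ring08} H.~Ringstr\"om, Invent.\ Math.\ {\bf 173}, 123 (2008).
\bibitem{cb} Y.~Choquet-Bruhat, Ann.\ Inst.\ Fourier {\bf 21}, 181 (1971).
\bibitem{mats} A.~Matsumura, Publ.\ RIMS Kyoto Univ.\ {\bf 13}, 349 (1977).
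\bibitem{majda} A.~Majda, {\it Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables} (Springer, 1984), Proposition 2.1.
\end{thebibliography}

\end{document}
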